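\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,xspace,booktabs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Opt}{\text{\textsc{Opt}}}
\newcommand{\CoC}{\textsc{Coc}\xspace}
\newcommand{\E}{\mathbb{E}}

\title{A 2/3-competitive algorithm for online matching\\ with free disposal on forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The edges of a forest arrive in an adversarial order, and an algorithm keeps a matching from which it may discard edges for free. We construct a randomized algorithm with competitive ratio $2/3$. The best ratio known before was $5/8$, due to Jiang and Zhang, who also proved that no algorithm exceeds $2/3$. Hence the optimal ratio on forests is exactly $2/3$, both for randomized and for fractional algorithms.
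\end{abstract}

\section{Introduction}

In \emph{online matching with edge arrivals and free disposal}, also called \emph{online preemptive matching}, an algorithm receives the edges $e_1,e_2,\dots$ of a graph one by one. It starts with $M_0=\emptyset$, and after seeing $e_t$ it chooses a matching $M_t\subseteq M_{t-1}\cup\{e_t\}$. Thus an edge can be accepted only when it arrives, and a discarded edge is lost for good.

Let $\Opt_t$ be the size of a maximum matching among the first $t$ edges. A randomized algorithm is \emph{$c$-competitive} if $\E|M_t|\ge c\cdot\Opt_t$ for every $t$ and every input fixed in advance. We consider inputs that form a forest, with no restriction on the order of arrivals. The special case in which every edge after the first adds a leaf to a single tree is known as a \emph{growing tree}.

\paragraph{Fractional variant.}
A fractional algorithm gives each arriving edge a non-negative value, which it may later decrease but never increase. The values at each vertex must sum to at most $1$, and the total value replaces $\E|M_t|$. Every randomized algorithm yields a deterministic fractional one with the same ratio, through the values $\Pr[e\in M_t]$.

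\paragraph{Previous work.}
On general graphs, disposal does not improve on the greedy ratio of $1/2$. After a sequence of upper bounds, including those of Epstein, Levin, Segev and Weimann~\cite{ELSW13} and of Kiss and Sharifi~\cite{KS26}, this was proved by Assadi, Jiang and Xiang~\cite{AJX26}.

Acyclic graphs allow more. Chiplunkar, Tirodkar and Vishwanathan~\cite{CTV15} obtained the optimal ratio $3/4$ on paths and the ratio $15/28$ on growing trees. Tirodkar and Vishwanathan~\cite{TV16} obtained $33/64$ on forests. Even without disposal, forests admit the ratio $5/9$, as shown by Buchbinder, Segev and Tkach~\cite{BST19}. Bienkowski~\cite{Bie26} raised this to $0.566$ for fractional algorithms. Independently, Bosek, Gutowski, Putra and Zych-Pawlewicz~\cite{BGPZ26} showed that the optimal ratio without disposal is $4/7$.

The best bounds with disposal are due to Jiang and Zhang~\cite{JZ24}. They proved that the optimal ratio on growing trees is $2/3$, and they gave a $5/8$-competitive algorithm for forests. This left the ratio on forests in the interval $[5/8,2/3]$. In particular, it was not known whether edges that join two trees make the problem harder.

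\paragraph{Our result.}
We show that they do not. Our randomized algorithm, \textsc{Cover-or-Carry} (\CoC), is $2/3$-competitive on forests (Theorem~\ref{thm:main}). Together with the upper bound of~\cite{JZ24}, this determines the optimal randomized and fractional ratios (Corollary~\ref{cor:tight}).

\paragraph{Origin of the techniques.}
We build on the primal-dual scheme of Bienkowski~\cite{Bie26}. There, every vertex reserves capacity for its future leaves, and every tree holds a credit that is spent when two trees are joined. The same credit appears as a surplus in~\cite{BGPZ26}. Rounding through the independence of distinct trees is due to Jiang and Zhang~\cite{JZ24}, and our values $1/3$ and $2/3$ along a growing tree are in the spirit of their algorithm. Capping an edge value by the product of two free capacities is taken from~\cite{BGPZ26}.

We add two ingredients. First, an edge may stay uncovered in the dual solution, as long as it carries the missing amount as disposable primal value. Second, some leaves hold a credit of their own, which makes it possible to round the values without loss.

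\paragraph{AI disclosure.}
This paper, including its proofs, was produced by Claude, an AI model. The proofs have not been checked by machine.

\section{Algorithm Cover-or-Carry}

We classify arriving edges as in~\cite{Bie26}. An edge is a \emph{trivial merge} if both its endpoints were isolated before its arrival, and a \emph{non-trivial merge} if neither was. The remaining edges are \emph{leaf attachments}. Their isolated endpoint is the \emph{leaf}, and the other one is the \emph{host}.

\paragraph{Intuition.}
We measure probabilities in units of $1/24$, so an edge of \emph{value} $x_e$ is matched with probability $x_e/24$. To prove the ratio $2/3$, we need vertex weights that sum to at least $16$ on every edge, and whose total is at most the total value.

The algorithm maintains weights $y$ that may fall short of $16$ on an edge. The value of the edge is this shortfall, called the \emph{deficiency}, plus a \emph{base}. The bases pay for $y$ and for a credit of $4$ in every tree, and the deficiencies pay for the rest of the cover. When $y$ grows, deficiencies shrink, and this is where we use disposal. The capacity they release can be used again, so a vertex of weight $y$ has to keep only $16-y$ units free of bases.

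The simplest choice is to give base $12$ to trivial merges, $8$ to leaf attachments, and $4$ to non-trivial merges. It fails at the rounding stage. An edge that joins two leaves of weight $0$ would get base $4$ and deficiency $8$, that is, probability $1/2$. However, the two leaves lie in independent trees, and the probability that neither is occupied by a base is only $4/9$.

For this reason, a leaf attached with base $8$ holds one extra unit of credit. It spends this unit on a merge or passes it to a leaf that it hosts. A leaf that does not inherit such a unit gets base at most $6$, and the spare capacity lets it earn the unit later. When two leaves of one host compete for the unit, their edges get equal values, and the unit goes to the leaf that is used first. We call this configuration a \emph{fork}.

\paragraph{Notation.}
Let $E_t:=\{e_1,\dots,e_t\}$, let $V_t$ be the set of endpoints of these edges, and let $\kappa_t$ be the number of trees in $(V_t,E_t)$. Every vertex $w\in V_t$ has a \emph{level} $z_w$, which will always lie in
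\[
 Z:=\{6,8,9\}\cup[12,24].
\]
The \emph{reserve} of $w$ is $r_w:=24-z_w$, and its \emph{weight} is $y_w:=\max\{0,z_w-8\}$. We define $\psi\colon Z\to\{0,1,2\}$ by
\[
 \psi(6):=2,\qquad \psi(8):=\psi(9):=1,\qquad \psi(z):=0\quad\text{for } z\ge12 .
\]
Every edge $e=(u,v)\in E_t$ has a \emph{base} $a_e\ge0$ and a \emph{deficiency} $d_e:=\max\{0,\,16-y_u-y_v\}$. The edge is \emph{hot} if $d_e>6$. Some edges are declared \emph{dropped} on arrival, and all other edges are \emph{live}.

A \emph{fork} is a triple $(u,\ell,m)$ recorded by the algorithm, where $(u,\ell)$ and $(u,m)$ are live edges. We call $\ell$ its \emph{first leaf} and $m$ its \emph{second leaf}. As long as the fork exists, the edge $(u,\ell)$ is \emph{shadowed}. The \emph{value} of an edge is
\[
 x_e:=\begin{cases} a_e & \text{if $e$ is shadowed},\\ a_e+d_e & \text{otherwise}.\end{cases}
\]
A superscript $t$ refers to the end of step $t$. During step $t$, the edges of $E_{t-1}$ are called \emph{old}.

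Each step of \CoC has a deterministic part, which updates the values, and a random part, which updates the matching.

\begin{definition}[deterministic part]\label{def:det}
Let $e=(u,v)$ be the arriving edge. First, for each endpoint of $e$ that is the second leaf of a fork, \CoC performs a \emph{swap}. The two leaves of that fork exchange their positions in the triple and their levels, and the two edges of the fork exchange their bases. Then \CoC applies one of the following rules. The conditions and formulas of a rule use the levels from just before the rule.
\begin{description}
\item[trivial merge.] \mbox{}
 \begin{itemize}
 \item[(T)] Set $a_e:=12$ and $z_u:=z_v:=12$.
 \end{itemize}
\item[leaf attachment.] Let $u$ be the host and $v$ the leaf.
 \begin{itemize}
 \item[(L1)] If $z_u<12$, set $a_e:=9$ when $z_u=6$, and $a_e:=8$ otherwise. Increase $z_u$ by $a_e$, and set $z_v:=a_e$.
 \item[(L2)] If $z_u\ge12$ and no edge at $u$ is hot, set $a_e:=\min\{6,r_u\}$. Increase $z_u$ by $a_e$, and set $z_v:=6$.
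 \item[(L3)] If $z_u\ge12$ and an edge $f=(u,\ell)$ is hot, let $h:=(a_f+r_u)/2$. Set $a_f:=h$, $a_e:=6$, $z_u:=30-h$ and $z_v:=6$. Create the fork $(u,\ell,v)$.
 \end{itemize}
\item[non-trivial merge.] Name the endpoints so that $z_u\le z_v$.
 \begin{itemize}
 \item[(M1)] If $z_v\ge20$, set $a_e:=0$ and $z_v:=24$, and declare $e$ dropped.
 \item[(M2)] If $z_v<20$, let $b:=4+\psi(z_u)+\psi(z_v)$ and set $a_e:=\min\{b,\,r_ur_v/24\}$. Increase $z_v$ by $\rho_v:=\max\{a_e,2\}$, and increase $z_u$ by $\rho_u:=b+a_e-\rho_v$.
 \end{itemize}
\end{description}
A vertex \emph{rises} when a rule strictly increases its existing level. A fork is \emph{dissolved} as soon as one of its three vertices rises in a step after the one that created it.
\end{definition}

For an endpoint $w$ of $e=e_t$ and an old edge $f$ at $w$, let
\[
 R_w:=24-\sum_{g\in E_{t-1}:\,w\in g}a^t_g,
 \qquad
 \sigma_f:=x^{t-1}_f-a^t_f,
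 \qquad
 \hat x_f:=x_f^{t-1}-\sigma_f\cdot\frac{x^t_e}{R_w}.
\]
Here and below, $0/0$ is read as $0$. Informally, $\sigma_f$ is the part of the value of $f$ that $e$ is allowed to displace, and $\hat x_f$ is what remains of $f$ after the displacement.

\begin{definition}[random part]\label{def:rand}
After the deterministic part for $e=e_t=(u,v)$, \CoC updates its matching in three stages, using independent coins.
\begin{enumerate}
\item An unmatched endpoint of $e$ is \emph{available}. An endpoint matched by an edge $f$ is declared available with probability $\sigma_f/x^{t-1}_f$.
\item If both endpoints are available, then with probability $24\,x^t_e/(R_uR_v)$ the edge $e$ is accepted and the matched edges adjacent to it are discarded.
\item Every old edge $f$ at $u$ or $v$ that is still matched is kept with probability $x^t_f/\hat x_f$, and is discarded otherwise.
\end{enumerate}
\end{definition}

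\begin{table}[t]
\centering
\begin{tabular}{cccc@{\qquad\qquad}cccc}
\toprule
\multicolumn{4}{l}{hot edge $f=(u,\ell)$} & \multicolumn{4}{l}{fork $(u,\ell,m)$}\\
$z_u$ & $z_\ell$ & $a_f$ & $d_f$ & $a_f=h$ & $z_u$ & $d_{(u,\ell)}$ & $d_{(u,m)}$\\
\midrule
12 & 12 & 12 & 8 & 12 & 18 & 2 & 6\\
15 & 9 & 9 & 8 & 9 & 21 & 2 & 3\\
16 & 8 & 8 & 8 & 8 & 22 & 2 & 2\\
17 & 8 & 8 & 7 & 7.5 & 22.5 & 1.5 & 1.5\\
\bottomrule
\end{tabular}
\caption{The four kinds of hot edges, and the forks that rule (L3) makes of them. In a fork, $z_\ell$ is as on the left, and $z_m=a_{(u,m)}=6$. Since $d_{(u,m)}=h-6$, both edges of a fork have value $h$.}
\label{tab:forks}
\end{table}

\subsection{Competitive ratio}

The analysis rests on two lemmas about the deterministic part, proved in Sections~\ref{sec:inv} and~\ref{sec:feas}. The first describes the states that can occur. It shows in particular that the edge $f$ in (L3) is unique. The second implies that all probabilities in Definition~\ref{def:rand} lie in $[0,1]$. Throughout, the input is a forest.

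\begin{lemma}[invariants]\label{lem:inv}
A swap changes no value. The following statements hold after every swap and after every step.
\begin{itemize}
\item[\textup{(I1)}] Every non-isolated vertex $w$ satisfies $z_w\in Z$ and $\sum_{f\ni w}a_f\le z_w$.
\item[\textup{(I2)}] Every hot edge is as in Table~\ref{tab:forks}. All edges adjacent to it have deficiency $0$, and each of its endpoints of level at most $12$ has no other live edge.
\item[\textup{(I3)}] Every fork is as in Table~\ref{tab:forks}, and each of its two leaves has only one live edge. Distinct forks are vertex-disjoint.
\item[\textup{(I4)}] Every dropped edge has base $0$ and an endpoint of level $24$.
\end{itemize}
Moreover, rule \textup{(M2)} leaves both endpoints at level at least $12$.
\end{lemma}

\begin{lemma}[feasibility]\label{lem:feas}
For every step $t$, with $e=e_t=(u,v)$, the following statements hold.
\begin{itemize}
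\item[\textup{(F1)}] $24\,x^t_e\le R_uR_v$.
\item[\textup{(F2)}] Every old edge $f$ at $u$ or $v$ satisfies $\sigma_f\ge0$ and $x^t_f\le\hat x_f$.
\item[\textup{(F3)}] Every other old edge keeps its value.
\end{itemize}
\end{lemma}

We first deduce that the random part realizes the values exactly.

\begin{lemma}\label{lem:round}
For every $t$ and every $f\in E_t$, we have $\Pr[f\in M_t]=x^t_f/24$.
\end{lemma}

\begin{proof}
We use induction on $t$. Let $e=e_t=(u,v)$. An endpoint $w$ of $e$ is available with probability
\[
 1-\sum_{f}\frac{x^{t-1}_f}{24}+\sum_f\frac{\sigma_f}{24}=\frac{R_w}{24},
\]
where $f$ ranges over the old edges at $w$.

Levels, bases and values are determined by the input. Hence the part of $M_{t-1}$ inside one tree depends only on the coins tossed when the edges of that tree arrived. As the input is a forest, $u$ and $v$ are not connected by old edges, so their states after stage~1 are independent. Thus $e$ is accepted with probability
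\[
 \frac{R_u}{24}\cdot\frac{R_v}{24}\cdot\frac{24\,x^t_e}{R_uR_v}=\frac{x_e^t}{24}.
\]
(If $R_uR_v=0$, then $x^t_e=0$ by (F1), and $e$ is never accepted.) In the same way, an old edge $f$ at $u$ is discarded in stage~2 with probability
\[
 \frac{\sigma_f}{24}\cdot\frac{R_v}{24}\cdot\frac{24\,x^t_e}{R_uR_v}=\frac{\sigma_f}{24}\cdot\frac{x^t_e}{R_u}.
\]
So $f$ is matched with probability $\hat x_f/24$ after stage~2, and with probability $x^t_f/24$ after stage~3. The edges at $v$ are symmetric. The remaining edges are not affected by the random part, and they keep their values by (F3).
\end{proof}

Next, we show that the bases pay for the weights and for both kinds of credit. Let $\varphi(z):=z-8+\psi(z)$, that is,
\[
 \varphi(6)=0,\qquad\varphi(8)=1,\qquad\varphi(9)=2,\qquad\varphi(z)=z-8\quad\text{for }z\ge12.
\]
The difference $\varphi(z_w)-y_w\in\{0,1\}$ is the credit held by the vertex $w$.

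\begin{lemma}\label{lem:credit}
For every $t$, we have $\sum_{w\in V_t}\varphi(z^t_w)+4\kappa_t\le\sum_{f\in E_t}a^t_f$.
\end{lemma}

\begin{proof}
Both sides vanish for $t=0$, and a swap changes neither of them. For each rule, we compare the increase $\Delta$ of the left side with the increase of the right side.
\begin{itemize}
\item In (T), a tree is created, and $\Delta=4+4+4=a_e$.
\item In (L1), for $z_u=6,8,9$ we get $\Delta=(7-0)+2$, $\Delta=(8-1)+1$ and $\Delta=(9-2)+1$, respectively. In each case $\Delta=a_e$.
\item In (L2), $\Delta=a_e+\varphi(6)=a_e$.
\item In (L3), $\Delta=30-h-z_u=6+r_u-h=6+h-a_f$, where $a_f$ is the former base of $f$. This is the increase of the sum of bases.
\item In (M1), the number of trees drops by one, so $\Delta=r_v-4\le0=a_e$.
\item In (M2), the number of trees drops by one, and both new levels are at least $12$. Thus $\Delta=\rho_u+\rho_v-\psi(z_u)-\psi(z_v)-4=a_e$.\qedhere
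\end{itemize}
\end{proof}

\begin{theorem}\label{thm:main}
On forests, \CoC is $2/3$-competitive for online matching with edge arrivals and free disposal.
\end{theorem}

\begin{proof}
Consider the state after step $t$, and let $N\subseteq E_t$ be the set of edges that are not shadowed. We obtain $y^*$ from $y$ by adding, for every $f\in N$, the amount $d_f$ to one endpoint of $f$. For the edge $(u,m)$ of a fork $(u,\ell,m)$ we choose the endpoint $u$, and for other edges we choose arbitrarily. As forks are disjoint, this is well defined and $(u,m)\in N$.

Now $y^*$ sums to at least $16$ on every edge of $N$. The same holds for a shadowed edge $(u,\ell)$, because $d_{(u,\ell)}\le d_{(u,m)}$ by Table~\ref{tab:forks}. Therefore
\begin{align*}
 16\cdot\Opt_t
 &\le\textstyle\sum_{w\in V_t}y^*_w &&\text{(sum over a maximum matching)}\\
 &=\textstyle\sum_{w\in V_t}y_w+\sum_{f\in N}d_f\\
 &\le\textstyle\sum_{f\in E_t}a_f+\sum_{f\in N}d_f &&\text{(by $y_w\le\varphi(z_w)$ and Lemma~\ref{lem:credit})}\\
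 &=\textstyle\sum_{f\in E_t}x_f\\
 &=24\cdot\E|M_t|. &&\text{(by Lemma~\ref{lem:round})}\qedhere
\end{align*}
\end{proof}

\subsection{Invariants}\label{sec:inv}

We start with the arithmetic of rule (M2). In the next lemma, levels and reserves are those before the rule, while $d_e$ and $x_e=a_e+d_e$ are taken after it.

\begin{lemma}\label{lem:merge}
Suppose that \textup{(M2)} is applied to $e=(u,v)$ with $z_u,z_v\in Z$, and let $w\in\{u,v\}$.
\begin{itemize}
\item[\textup{(a)}] We have $\rho_w\ge\max\{a_e,2\}$ and $12\le z_w+\rho_w\le24$. If $z_w<12$, then $\rho_w=b$.
\item[\textup{(b)}] We have $x_e\le r_ur_v/24$ and $d_e\le4$. If $d_e>0$, then $a_e=\rho_w=b$ and $2d_e\le r_w-8$.
\end{itemize}
\end{lemma}

\begin{proof}
Note that $4\le b\le8$ and $r_u\ge r_v>4$.

(a) We have $\rho_u=b$ if $a_e\ge2$, and $\rho_u=b-2+a_e$ otherwise. So both $\rho_u$ and $\rho_v$ lie between $\max\{a_e,2\}$ and $b$. If $z_u<12$, then $r_ur_v/24>15\cdot4/24>2$, so $a_e\ge2$ and $\rho_u=b$. If also $z_v<12$, then $r_ur_v/24\ge15^2/24>b$, so $\rho_v=a_e=b$. Hence an endpoint of level $z<12$ reaches a level of at least $z+4+\psi(z)\ge12$.

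For the upper bound, $\rho_v\le\max\{r_ur_v/24,\,2\}\le r_v$. Also $\rho_u\le b\le r_u$, because either $r_u\ge15$, or $z_v\ge z_u\ge12$ and $b=4$.

(b) If $d_e=0$, then $x_e=a_e\le r_ur_v/24$. Assume that $d_e>0$. Both new levels exceed $8$, and their sum is $z_u+z_v+b+a_e$. Thus
\[
 d_e=32-z_u-z_v-b-a_e,\qquad x_e=32-z_u-z_v-b .
\]
Since $r_ur_v/24=24-z_u-z_v+z_uz_v/24$, we get
\[
 \frac{r_ur_v}{24}-x_e=\frac{z_uz_v}{24}-\bigl(2-\psi(z_u)\bigr)-\bigl(2-\psi(z_v)\bigr).
\]
Every $z\in Z$ satisfies $2-\psi(z)\le z/6$. If $z_u=6$, the right side equals $z_v/4-(2-\psi(z_v))\ge0$. Otherwise $z_u,z_v\ge8$, so $z_uz_v/24\ge(z_u+z_v)/6$, and the right side is again non-negative.

It follows that $a_e<x_e\le r_ur_v/24$. This forces $a_e=b$, and hence $\rho_u=\rho_v=b$. Every $z\in Z$ satisfies $z+2\psi(z)\ge10$, so
\[
 d_e=24-\bigl(z_u+2\psi(z_u)\bigr)-\bigl(z_v+2\psi(z_v)\bigr)\le14-z_w-2\psi(z_w)\le4 .
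\]
Finally, every $z\in Z$ satisfies $z+4\psi(z)\ge12$, so $2d_e\le28-2z_w-4\psi(z_w)\le16-z_w=r_w-8$.
\end{proof}

The next lemma describes the effect of a rule on old edges.

\begin{lemma}\label{lem:rise}
Suppose that \textup{(I1)--(I4)} hold just before a rule is applied to an edge $e$.
\begin{itemize}
\item[\textup{(a)}] If $e$ is live, then each of its previously non-isolated endpoints of level below $24$ rises. No level decreases.
\item[\textup{(b)}] If a vertex rises, then its weight grows by at least $2$ or becomes $16$.
\item[\textup{(c)}] If $e$ is a leaf attachment, then after the rule all old edges at the host have deficiency $0$, except for the edge $f$ of \textup{(L3)}.
\end{itemize}
\end{lemma}

\begin{proof}
In (L1), the weight of the host grows by $7$ if $z_u=6$, and by $8$ otherwise. In (L2), it grows by $6$ or ends at $16$. In (L3), it grows by at least $5.5$, by (I2) and Table~\ref{tab:forks}. In (M1), only $v$ can rise, and its weight ends at $16$. In (M2), both weights grow by at least $2$, by Lemma~\ref{lem:merge}(a). This proves (a) and (b).

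By (I2), all deficiencies before the rule are at most $8$, and those at a vertex of level $6$ are at most $6$. This gives (c) for (L1). In (L2), all deficiencies at the host are at most $6$, so they vanish too. In (L3), the old edges at the host other than $f$ have deficiency $0$ by (I2).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:inv}]
The invariants hold for the empty forest. We show that swaps and rules preserve them. The claim about (M2) then follows from Lemma~\ref{lem:merge}(a).

Consider a swap in a fork $(u,\ell,m)$. By (I3), all edges at $\ell$ and $m$ other than the two fork edges are dropped. As $z_\ell,z_m\le12$, each of them has its other endpoint at level $24$, so its base and deficiency remain $0$. Thus the swap only exchanges the data of two interchangeable leaves and of their edges. Both fork edges have deficiency in $(0,6]$, so the set of hot edges and the set of edges of deficiency $0$ stay the same. Hence the invariants are preserved. Both fork edges have value $h$, so no value changes.

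Now consider a rule applied to $e=(u,v)$.
\begin{itemize}
\item[(I1)] This is immediate for (T), (L1), (L2) and (M1), and it follows from Lemma~\ref{lem:merge}(a) for (M2). In (L3), the level of $u$ and the sum of bases at $u$ both grow by $6+h-a_f$, where $a_f$ is the former base. Table~\ref{tab:forks} shows that the new level is in $Z$ and that $h\le a_f$, so the sum of bases at $\ell$ does not grow. The new leaf has level $6=a_e$.

\item[(I2)] Deficiencies of old edges were at most $8$ and do not grow. By Lemma~\ref{lem:rise}(b), if an old edge is hot after the rule, then it was hot before and neither of its endpoints rose. Its data are then unchanged. By Lemma~\ref{lem:rise}(a), it can be adjacent to $e$ only if $e$ is dropped, and then $d_e=0$. So (I2) holds for old edges.

The edge $e$ is not hot after (L2) or (L3), where the host ends with weight at least $10$. It is not hot after (M1) or (M2) either, as $d_e\le4$. After (T) or (L1), it is as in Table~\ref{tab:forks}, and its endpoints of level at most $12$ were isolated before. The edges adjacent to it have deficiency $0$ by Lemma~\ref{lem:rise}(c).

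\item[(I3)] If an old fork is not dissolved, then none of its vertices rose. So its data are unchanged, and by Lemma~\ref{lem:rise}(a) its leaves got no new live edge. A new fork $(u,\ell,v)$ comes from a hot edge $(u,\ell)$ with $z_u\ge12$. By (I2), we have $z_\ell\le12$, the vertex $\ell$ has no other live edge, and the fork is as in Table~\ref{tab:forks}. Also by (I2), neither $u$ nor $\ell$ had an edge of deficiency in $(0,6]$, so neither belonged to a fork. The vertex $v$ was isolated.

\item[(I4)] This holds for an edge dropped by (M1), and rules neither decrease levels nor change the bases of dropped edges.\qedhere
\end{itemize}
\end{proof}

\subsection{Feasibility of the rounding}\label{sec:feas}

Fix a step $t$, and let $e=e_t=(u,v)$ and $x_e=x^t_e$. As swaps change no value, we may take $x^{t-1}$ to be the vector of values after the swaps of step $t$. Levels, reserves and weights without a superscript also refer to that moment.

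We first check that dissolving a fork does not increase any value.

\begin{lemma}\label{lem:dissolve}
If a fork is dissolved in step $t$, then its shadowed edge $f$ is adjacent to $e$, and $x^t_f=x^{t-1}_f=a^t_f$.
\end{lemma}

\begin{proof}
The endpoints of $e$ lie in different trees, so after the swaps neither is the second leaf of a fork. Hence the vertex of the fork that rises is an endpoint of $f$. The deficiency of $f$ was at most $2$, so it becomes $0$ by Lemma~\ref{lem:rise}(b). The base of $f$ does not change, as $f$ was not hot.
\end{proof}

The next two lemmas treat leaf attachments and rule (M2).

\begin{lemma}\label{lem:leaf}
If $e$ is a leaf attachment, then \textup{(F1)} and \textup{(F2)} hold.
\end{lemma}

\begin{proof}
Let $u$ be the host. Then $R_v=24$, and
\begin{align*}
 R_u&\ge24-z^t_u+a^t_e &&\text{(by (I1) after the step)}\\
 &=16-y^t_u+a^t_e &&\text{(as $z^t_u\ge8$)}\\
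 &\ge d^t_e+a^t_e=x_e .
\end{align*}
This proves (F1). Let $f$ be an old edge at $u$. Rules never increase the base of an old edge, so $\sigma_f\ge0$. By Lemma~\ref{lem:rise}(c), after the step $f$ has deficiency $0$ or is shadowed. As $x_e\le R_u$, we obtain $x^t_f=a^t_f=x^{t-1}_f-\sigma_f\le\hat x_f$.
\end{proof}

\begin{lemma}\label{lem:join}
If rule \textup{(M2)} is applied to $e$, then \textup{(F1)} and \textup{(F2)} hold.
\end{lemma}

\begin{proof}
The rule changes no old base, so (I1) gives $R_w\ge r_w$ for both endpoints $w$. Thus (F1) follows from Lemma~\ref{lem:merge}(b), which also gives $x_e\le r_w$.

Let $f$ be an old edge at an endpoint $w$, and let $\delta$ be the increase of $y_w$. If $f$ was not shadowed, then $\sigma_f$ is its former deficiency. If it was shadowed, then its fork is dissolved, and by Lemma~\ref{lem:dissolve} we have $\sigma_f=0$ and its value is unchanged. In both cases,
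\[
 0\le\sigma_f\le\min\{8,\,16-y_w\}
 \qquad\text{and}\qquad
 x^t_f=x^{t-1}_f-\min\{\sigma_f,\delta\}.
\]
So we have to prove that $\sigma_fx_e/R_w\le\min\{\sigma_f,\delta\}$. As $x_e\le r_w\le R_w$, it is enough to show that
\[
 \sigma_f\cdot x_e\le r_w\cdot\delta .
\]
We distinguish three cases and use Lemma~\ref{lem:merge} in each of them.
\begin{itemize}
\item $z_w=6$. No edge at $w$ was hot, so $\sigma_f\le6$. We have $b\ge6$, $\delta=b-2$ and $x_e\le b+4$. Hence
\[
 \sigma_fx_e\le6(b+4)\le18(b-2)=r_w\delta .
\]
\item $z_w\ge8$ and $d^t_e=0$. Then $\sigma_f\le16-y_w=r_w$ and $x_e=a^t_e\le\rho_w=\delta$.
\item $z_w\ge8$ and $d^t_e>0$. Then $\delta=b\ge4$ and $x_e=b+d^t_e$. As $2d^t_e\le r_w-8$,
\[
 \sigma_fx_e\le8b+8d^t_e\le(8+2d^t_e)\cdot b\le r_w\delta.\qedhere
\]
\end{itemize}
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:feas}]
A rule changes levels only at $u$ and $v$, and bases only on edges at $u$ or $v$. An edge that becomes shadowed is adjacent to $e$, and by Lemma~\ref{lem:dissolve} so is an edge that stops being shadowed. This proves (F3).

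By Lemmas~\ref{lem:leaf} and~\ref{lem:join}, it remains to check (F1) and (F2) for rules (T) and (M1). In (T), we have $x_e=20$ and $R_u=R_v=24$, and there are no old edges at $u$ or $v$. In (M1), we have $x_e=0$, so (F1) holds and $\hat x_f=x^{t-1}_f$. Bases do not change and deficiencies do not grow, which together with Lemma~\ref{lem:dissolve} gives (F2).
\end{proof}

\subsection{Optimality of the constant}

The upper bound below is due to Jiang and Zhang. We include a short proof to keep the paper self-contained.

\begin{lemma}[\cite{JZ24}]\label{lem:upper}
For $c>2/3$, no fractional or randomized algorithm with free disposal is $c$-competitive on growing trees.
\end{lemma}

\begin{proof}
It suffices to consider a deterministic fractional algorithm, with values in $[0,1]$. Start with a vertex $v_1$. In round $i=1,\dots,n$, attach two new leaves to $v_i$. Let $p_i\ge q_i$ be the values of the two new edges at the end of the round, and let $v_{i+1}$ be the leaf of the edge with value $p_i$. The other edges, one from each round, form a matching of size $n$.

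Let $s_i\le p_i$ be the final value of $(v_i,v_{i+1})$, and let $s_0:=0$. Values never increase, so the constraint at $v_i$ after round $i$ gives $s_{i-1}+p_i+q_i\le1$. As $p_i\ge(s_i+q_i)/2$, the final total value is at most
\[
 \sum_{i=1}^n(s_i+q_i)\le\frac23\sum_{i=1}^n(s_i+p_i+q_i)\le\frac23\,(n+s_n)\le\frac23\,(n+1).
\]
This is less than $c\cdot n$ for large $n$.
\end{proof}

By Lemma~\ref{lem:round}, the values $x^t/24$ define a deterministic fractional algorithm with the same ratio as \CoC. So Theorem~\ref{thm:main} and Lemma~\ref{lem:upper} settle both variants of the problem.

\begin{corollary}\label{cor:tight}
The optimal competitive ratio of online matching with edge arrivals and free disposal on forests is $2/3$, both for randomized algorithms and for deterministic fractional algorithms.
\end{corollary}

\end{document}
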